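# POLYMERS WITH RANDOM PAIR INTERACTIONS: BINDING OF THREE OR MORE CHAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the quenched binding transition of any number of directed polymers with weak random pair interactions in the marginal dimension $d=1$. For three or more chains, the sign of the critical point shift depends on the correlation between the disorder of different pairs. Above an explicit threshold, the chains bind although no pair can. For three chains in this regime we obtain the shift with its exact prefactor.

## I. Introduction

Two directed polymers whose interaction varies randomly along their length provide a basic test of the effect of disorder on a phase transition. Bhattacharjee and Mukherji [1,2] found by renormalization that such disorder is marginally relevant in one transverse dimension. Derrida, Hakim and Vannimenus [3] reached the same conclusion for wetting. Giacomin, Lacoin and Toninelli [4] proved that the critical point is shifted, and Berger and Lacoin [5] found the logarithmic asymptotics of the shift. These proofs use the renewal structure of the contacts, which is lost when three or more chains interact in pairs.

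For pair interactions, Mukherji and Bhattacharjee [6, Sec. VII] observed that averaging over the disorder generates a marginal three-chain attraction. That observation concerns the annealed system. In the quenched system this attraction competes with the marginal disorder, which favours unbinding. We determine the outcome for any number of chains and any nonnegative Gaussian correlations, apart from one borderline value.

For example, let all pairs share one random sequence of strength $\beta$. Measured from the annealed two-chain critical point, the quenched two-chain critical point is $+\exp[-(\pi/2+o(1))/\beta^2]$ by [5]. We prove that for three chains it is

$$
h_c=-\Big(\frac32+o(1)\Big)\exp\Big(-\frac{\pi}{4\sqrt3\,\beta^2}-\frac{25\pi}{24\sqrt3}\Big).
$$

The third chain reverses the shift and makes it exponentially larger. Bound triples without bound pairs are known for pure polymers in higher dimensions [7]. Here they are caused by the disorder.

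Section II collects estimates for the pure chains, and Section III gives the model and the results. The first and second moments are treated in Sections IV and V. Section VI treats weak correlations by coarse graining, and Section VII concludes.

## II. Pure problem: contacts and reunions

Let $X_n=(S^1_n,\dots,S^m_n)$ consist of independent simple random walks on $\mathbb Z$. Its state space $\mathbb L_m$ is the set of points of $\mathbb Z^m$ whose coordinates all have the same parity. We write $P$ for the transition kernel and $\mathbf P_x,\mathbf E_x$ for the law and expectation. For a pair $e=\{i,j\}$ put

$$
\delta^e(x)=1_{\{x_i=x_j\}},\qquad \mathcal N=\sum_e\delta^e,\qquad L^e_n=\sum_{k=1}^n\delta^e(X_k),\qquad L_n=\sum_eL_n^e .
$$

Positive constants $c,C$ may change from line to line and never depend on $\beta$.

The difference $S^i-S^j$ is a simple random walk observed at even times. We use the standard bounds

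$$
\begin{gathered}
\mathbf P_x(\delta^e(X_n)=1)\le Cn^{-1/2},\qquad \mathbf P_x(\text{first contact of }e\text{ at time }n)\le C/n,\\
\mathbf P_x(L^e_n=0)\le C(1+|x_i-x_j|)n^{-1/2},\\
\mathbf P_x(L_n^e\le k)\le C(k+1)n^{-1/2}\quad\text{if }x_i=x_j .
\end{gathered}\tag{1}
$$

A *channel* is a subspace of one of two kinds: a triple contact $\{x_i=x_j=x_k\}$, or a double contact $\{x_i=x_j,\ x_k=x_l\}$ of two disjoint pairs. By the local limit theorem, for every channel $a$,

$$
\sup_x\mathbf P_x(X_n\in a)\le\frac Cn,\qquad \mathbf P_x(X_n\in a)=\frac{\kappa_a}n+O(n^{-2})\quad(x\in a).\tag{2}
$$

Here $\kappa_a=2/(\sqrt3\pi)$ for a triple contact and $\kappa_a=1/\pi$ for a double contact.

Call a configuration of $p$ chains *standard* if it is a translate of $(2,4,\dots,2p)$. The probability that the chains return to a given standard configuration after $2k$ steps without any contact is [8,9]

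$$
2^{-2kp}\prod_{i=0}^{p-1}\frac{i!\,(2k+i)!}{(k+i)!^2}.
$$

For odd lengths one adds a parallel step. Stirling's formula then gives

$$
\mathbf P_x(L_n=0,\ X_n\text{ standard})\ge c(1+n)^{-\psi},\qquad \psi=p^2/2,\tag{3}
$$

for standard $x$.

Different channels are only weakly coupled. The next two lemmas adapt estimates for planar particles with point interactions [10–12], in particular the large-$q$ method of Lygkonis and Zygouras [12]. For $m\ge3$ let $G=\sum_{n\ge0}P^n$, so that $G(x,y)\le C(1+|x-y|)^{2-m}$.

**Lemma 1.** *For distinct channels $a,a'$ and $q\ge2$, the norm of $1_aG1_{a'}$ on $\ell^q$ is at most $Cq$.*

*Proof.* The subspace $a\cap a'$ has dimension $m-2-r$ with $r\in\{1,2\}$. Write $x^\perp$ for the component of $x$ orthogonal to it. For $x\in a$ and $y\in a'$ we have $|x^\perp-y^\perp|\ge c(|x^\perp|+|y^\perp|)$. Compare the sum with an integral and integrate along $a\cap a'$. For $0<s<1$ this gives

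$$
\sum_{y\in a'}\frac{G(x,y)}{(1+|y^\perp|)^s}\le C\int_{\mathbb R^r}\frac{dv}{(1+|x^\perp|+|v|)^r(1+|v|)^s}\le\frac{C}{s(1-s)}\,(1+|x^\perp|)^{-s}.
$$

The same holds with $a,a'$ exchanged. Apply Schur's test with the weight $(1+|x^\perp|)^{-1/(qq')}$, where $q'=q/(q-1)$. It uses $s=1/q$ and $s=1/q'$ and gives the bound $Cqq'\le 2Cq$. ∎

Let $W=\sum_a\sigma_a1_a$ with $0\le\sigma_a\le C_0\beta^2$. Let $K$ be a symmetric kernel with $0\le K\le G$ entrywise, and put $R_a(K)=\sup_{x\in a}\sum_{y\in a}K(x,y)$. On $\ell^2$, the operator $W^{1/2}KW^{1/2}$ has the same norm as the block operator $(\sqrt{\sigma_a\sigma_{a'}}\,1_aK1_{a'})_{a,a'}$. Bounding the diagonal blocks by row sums and the others by Lemma 1, we get

$$
\|W^{1/2}KW^{1/2}\|\le\max_a\sigma_aR_a(K)+C\beta^2.\tag{4}
$$

**Lemma 2.** *Suppose also that $\log\ell\le C_0/\beta^2$ and $\sigma_a\kappa_a\log\ell\le\theta<1$ for all $a$. Then, for small $\beta$,*

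$$
\sup_x\mathbf E_x\exp\sum_{n=1}^\ell W(X_n)\le C(\theta,C_0).
$$

*Proof.* We have $e^W\le1+\sum_a\sigma'_a1_a$ with $\sigma_a'=(1+C\beta^2)\sigma_a$. Put $K=\sum_{n=1}^\ell P^n$, so that $R_a(K)\le\kappa_a\log\ell+C$. Let $\mathcal K$ be the operator on $\bigoplus_a\ell^q(a)$ with blocks $\sigma'_{a'}1_aK1_{a'}$. By Lemma 1, $\|\mathcal K\|\le\theta+Cq\beta^2$. Choose $q=c/\beta^2$ so that this is at most $\theta'=(1+\theta)/2$.

Expand the product over $n$. Retain the condition that the last selected position lies in the cube $\Lambda$ of radius $\ell$ about $x$, and let each time increment range over $[1,\ell]$. The term of order $k\ge1$ is at most

$$
\sum_a\sigma'_a\sum_{y\in a}K(x,y)\,\|\mathcal K^{k-1}1_\Lambda\|_\infty\le C(\theta')^{k-1}|\Lambda|^{1/q}.
$$

Since $\log|\Lambda|\le Cq$, the series is bounded. ∎

## III. Random interaction

Take $p\ge2$ chains starting at $0$. Let $\omega_n=(\omega_n^e)_e$ be independent centred Gaussian vectors with common covariance $\Gamma$, where $\Gamma_{ee}=1$ and $\Gamma_{ee'}\ge0$. We use $\mathbb P,\mathbb E$ for the disorder, and constants may depend on $p$ and $\Gamma$. The partition function is

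$$
Z_N=\mathbf E_0\exp\sum_{n=1}^N\sum_e\big(\beta\omega^e_n+h-\beta^2/2\big)\delta^e(X_n).
$$

The reunion partition function $Y_N$ is the same expectation restricted to $S^1_N=\dots=S^p_N$. The quenched and annealed free energies are

$$
F(h)=\limsup_N N^{-1}\mathbb E\log Z_N,\qquad f(h)=\limsup_N N^{-1}\log\mathbb EZ_N .
$$

Both are nondecreasing and Lipschitz in $h$. Put $h_c=\inf\{h:F(h)>0\}$ and $h_a=\inf\{h:f(h)>0\}$. Jensen's inequality gives $F\le f$, so $h_a\le h_c$.

Adding chains cannot decrease $F$ or $f$. To see this, apply Jensen's inequality to the average over the added walks. An independent walk visits a given site at time $n$ with probability at most $Cn^{-1/2}$, so the loss is $O(\sqrt N)$. In particular $F\ge0$. At $\beta=0$ the critical point is $0$ for every $p$.

For $p=2$ this is the usual pinning model [13], and we write $h_2$ for its quenched critical point. We use the following case of [5, Theorem 2.3]:

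$$
h_2>0,\qquad \lim_{\beta\to0}\beta^2\log h_2=-\pi/2.\tag{5}
$$

Averaging over the disorder gives

$$
\mathbb EZ_N=\mathbf E_0\exp\sum_{n=1}^N(h\mathcal N+\beta^2U)(X_n),\qquad U=\frac12\sum_{e\ne e'}\Gamma_{ee'}\delta^e\delta^{e'}=\sum_a\gamma_a1_a .
$$

For a triple contact, $\gamma_a$ is the sum of the three correlations among its pairs. For a double contact, it is the correlation of its two pairs. The controlling parameter is

$$
\nu=\pi\max_a\gamma_a\kappa_a=\max(2\sqrt3\,\rho,\ \rho').
$$

Here $\rho$ is the largest mean correlation within a triple, and $\rho'\le1$ is the largest correlation between disjoint pairs (zero if there are none). Thus $\nu>1$ exactly when $\rho>1/(2\sqrt3)$. Three natural cases are:

- one sequence shared by all pairs, as in [6], for which $\nu=2\sqrt3$;
- independent charges on the chains, $\omega^{ij}_n=(\xi^i_n+\xi^j_n)/\sqrt2$, for which $\nu=\sqrt3$;
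- independent pairs, for which $\nu=0$.

**Theorem 1.** *Let $p\ge3$ and $\nu>1$, and put $b=e^{-\pi/(2\nu\beta^2)}$. For small $\beta$ we have $-Cb\le h_c\le-cb$, and $h_c/h_a\to1$ as $\beta\to0$. For $p=3$,*

$$
\lim_{\beta\to0}\frac{h_c}{b}=-\frac32\,e^{-25\pi/(24\sqrt3)}.\tag{6}
$$

**Theorem 2.** *Let $p\ge3$ and $\nu<1$. For small $\beta$,*

$$
c\beta^2h_2\le h_c\le h_2 .
$$

*In particular $h_c>0$ and $\beta^2\log h_c\to-\pi/2$.*

When $\nu>1$ and $h_c<h\le h_2$, the system is therefore bound while every pair, taken alone, is unbound.

Both proofs use a tail bound obtained by the rare-stretch strategy of [14].

**Lemma 3.** *Let $p\ge2$, $\beta\le1$, $|h|\le1$ and $F(h)=0$. Then for all $N\ge1$ and $x>0$,*

$$
\mathbb P(Y_N\ge x)\le CNx^{-1/\psi}.
$$

*Proof.* Fix a path of $p-1$ steps that brings a standard configuration to a single point, and use its reverse to separate the chains. After an initial separation, divide time into periods of length $N'=N+2(p-1)$.

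Call a period *good* if its middle $N$ steps have reunion partition function at least $x$, and the two fixed paths at its ends have total energy at least $-C$. This energy is a Gaussian variable with bounded mean, independent of the middle part. So periods are independently good with probability $\alpha\ge\frac12\mathbb P(Y_N\ge x)$.

Each good period can be crossed between standard configurations with weight at least $cx$. Cross each intervening stretch without contacts, using (3). If there are $J$ good periods before time $n$, concavity bounds the logarithmic cost of these stretches by

$$
(J+1)\big[C+\psi\log(1+n/(J+1))\big].
$$

This expression is concave in $J$, and $\mathbb EJ/n\to\alpha/N'$. Therefore

$$
0=F(h)\ge\frac{\alpha}{N'}\big[\log x-C-\psi\log(1+N'/\alpha)\big],
$$

which rearranges to the claim. ∎

## IV. First moment

In this section $p\ge3$, $\nu>0$ and $-1\le h<0$, and $b$ is defined as in Theorem 1. Put

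$$
Q=e^{h\mathcal N/2}Pe^{h\mathcal N/2},\qquad G_\lambda=\sum_{n\ge0}e^{-\lambda n}Q^n\quad(\lambda\ge0).
$$

Then $G_\lambda\le G$ entrywise. For bounded $V\ge0$ put $T_V=e^{V/2}Qe^{V/2}$ and $A_V=1-e^{-V}$. The kernel of $T_V$ is symmetric and nonnegative, so its norm is the top of its spectrum. For $\lambda>0$ this gives the Birman–Schwinger criterion

$$
\|T_V\|\le e^\lambda\iff1-e^{-\lambda}Q\ge A_V\iff\|A_V^{1/2}G_\lambda A_V^{1/2}\|\le1,\tag{7}
$$

where the middle inequality is between quadratic forms.

For $V=\beta^2U$ write $T$ and $A$, and let $\mu(h,\lambda)=\|A^{1/2}G_\lambda A^{1/2}\|$. By Cauchy–Schwarz over the possible end points,

$$
T^N(0,0)\le\mathbb EY_N\le\mathbb EZ_N\le C(N+1)^{p/2}\|T\|^N .
$$

Irreducibility and symmetry give $T^{2N}(0,0)^{1/2N}\to\|T\|$. Hence

$$
f(h)=\log\|T\|=\limsup_NN^{-1}\log\mathbb EY_N.\tag{8}
$$

By (7) and monotone convergence, $f(h)=0$ if and only if $\mu(h,0)\le1$.

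**The scale of $h_a$.** If a pair $e$ starts in contact, (1) gives $\mathbf E_xe^{hL^e_n}\le C/(|h|\sqrt n)$. Use this on the first half of a path and (2) on the second half. For $x$ in any channel, any channel $a$ and $n\ge1$, we obtain

$$
\sum_{y\in a}Q^n(x,y)\le\frac Cn\min\Big(1,\frac1{|h|\sqrt n}\Big).\tag{9}
$$

Together with (2), this gives $R_a(G_\lambda)\le-\kappa_a\log(h^2+\lambda)+C$ for $h^2+\lambda\le1$. Since $A\le\beta^2U$, (4) yields

$$
\mu(h,\lambda)\le-\frac{\nu\beta^2}{\pi}\log(h^2+\lambda)+C\beta^2 .
$$

So there is a constant $M$ such that

$$
\mu(h,\lambda)\le1-\beta^2\qquad\text{whenever } M^2b^2\le h^2+\lambda\le1.\tag{10}
$$

For small $\beta$ it follows that $h_a\ge-Mb$, and that $f(h)\le M^2b^2$ for all $h<0$.

**Three chains.** For $p=3$ the only channel $a$ is the diagonal. Put $\kappa=2/(\sqrt3\pi)$ and $\sigma=\beta^2\gamma_a$, so that $\kappa\sigma=\nu\beta^2/\pi$. The operator $1_aG_01_a$ is a convolution with a nonnegative kernel. Therefore

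$$
\mu(h,0)=(1-e^{-\sigma})g(h),\qquad g(h)=\sum_{n\ge0}u_n\Phi_n,
$$

where $u_n=\mathbf P_0(X_n\in a)$ and $\Phi_n=\mathbf E_0[e^{hL_n}\mid X_n\in a]$. We claim that, as $h\uparrow0$,

$$
g(h)=\kappa\Big[\log\frac9{4h^2}-\frac{4\pi}{3\sqrt3}\Big]+o(1).\tag{11}
$$

The number $4\pi/(3\sqrt3)$ corresponds to the continuum three-boson threshold found by Guijarro et al. [15]; see also Nishida [16]. We derive the lattice formula needed here.

We have $u_n=8^{-n}\sum_k\binom nk^3$. MacMahon's identity $\sum_k\binom nk^3=\sum_k\frac{(n+k)!\,2^{n-2k}}{k!^3(n-2k)!}$ [9] gives

$$
\sum_nu_n(8z)^n=\frac1{1-2z}\,{}_2F_1\Big(\frac13,\frac23;1;\frac{27z^2}{(1-2z)^3}\Big).
$$

As $w\downarrow0$, ${}_2F_1(\frac13,\frac23;1;1-w)=\frac{\sqrt3}{2\pi}\log(27/w)+o(1)$. For $8z=e^{-h^2}$ we have $w\sim3h^2$, so

$$
\sum_nu_ne^{-h^2n}=\kappa\log(9/h^2)+o(1).\tag{12}
$$

Given $X_n\in a$, the variable $L_n/\sqrt n$ converges in law to $2\sum_{i<j}\int_0^1\delta(\mathcal B^i_s-\mathcal B^j_s)\,ds$, where the $\mathcal B^i$ are independent Brownian bridges. The factor $2$ is the spacing of the difference walks. Indeed, up to time $(1-\epsilon)n$ the conditioned law has a bounded, convergent density with respect to the free law, by the local limit theorem. Free walks converge jointly with their local times. The remaining contacts have mean $O(\sqrt{\epsilon n})$, by time reversal.

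We now use the Bethe ansatz propagator of the repulsive delta Bose gas [17]. At coincident points, after symmetrizing the momenta, it states that for $\mathcal H=-\frac12\Delta+v\sum_{i<j}\delta(x_i-x_j)$ with $v>0$,

$$
e^{-\mathcal H}(0,0)=\int\frac{d^3k}{(2\pi)^3}\,e^{-|k|^2/2}\prod_{i<j}\frac{(k_i-k_j)^2}{(k_i-k_j)^2+v^2}.
$$

By the Feynman–Kac formula, as $h\uparrow0$ with $h^2n\to t$,

$$
\Phi_n\to\Phi(t)=\Big\langle\prod_{i<j}\frac{(k_i-k_j)^2}{(k_i-k_j)^2+4t}\Big\rangle,
$$

where the $k_i$ are independent standard Gaussians. Also $1-\Phi_n\le C|h|\sqrt n$ by (1), (2) and time reversal, and $\Phi_n\le C/(|h|\sqrt n)$ by (9). Dominated convergence gives

$$
g(h)-\sum_nu_ne^{-h^2n}\to\kappa\int_0^\infty\frac{\Phi(t)-e^{-t}}{t}\,dt.\tag{13}
$$

To evaluate the integral, let $E_0,\dots,E_3$ be independent standard exponentials and let $\vartheta$ be an independent uniform angle. In polar coordinates, the three squared differences are $4E_0y_j$ with $y_j=\cos^2(\vartheta+2\pi j/3)$, $j=1,2,3$. Thus $\Phi(t)=\langle e^{-t\Xi}\rangle$ with $\Xi=E_0^{-1}\sum_{j=1}^3E_j/y_j$. By Frullani's formula the integral equals $-\langle\log\Xi\rangle$.

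Given $\vartheta$, the sum $\sum_jE_j/y_j$ has density $\sum_jc_jy_je^{-y_jx}$, where

$$
c_j=\prod_{i\ne j}\frac{y_i}{y_i-y_j}=\frac{4y_j-3}{3(4y_j-1)},\qquad\sum_jc_j=1 .
$$

Hence $\langle\log\Xi\rangle=-\langle\sum_jc_j\log y_j\rangle$. The three terms have equal principal values, so with $\phi_0=2\pi/3$,

$$
\langle\log\Xi\rangle=-\frac1\pi\,\mathrm{PV}\!\int_0^\pi\Big(1-\frac1{\cos\phi-\cos\phi_0}\Big)\log\cos^2\frac\phi2\,d\phi .
$$

Insert the Fourier series and the classical integral

$$
\log\cos^2\frac\phi2=-\log4+2\sum_{k\ge1}\frac{(-1)^{k-1}}k\cos k\phi,\qquad \frac1\pi\,\mathrm{PV}\!\int_0^\pi\frac{\cos k\phi\,d\phi}{\cos\phi-\cos\phi_0}=\frac{\sin k\phi_0}{\sin\phi_0}.
$$

The result is $\log4+\phi_0/\sin\phi_0=\log4+4\pi/(3\sqrt3)$. With (12) and (13), this proves (11).

The annealed critical point solves $g(h_a)=(1-e^{-\sigma})^{-1}=\sigma^{-1}+\frac12+o(1)$. Thus

$$
\log\frac9{4h_a^2}=\frac\pi{\nu\beta^2}+\frac{\sqrt3\pi}4+\frac{4\pi}{3\sqrt3}+o(1),
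$$

which is (6) with $h_a$ in place of $h_c$.

For general $p$ and $\nu>1$, the maximum defining $\nu$ is attained by a triple. Comparison with that triple gives

$$
-Mb\le h_a\le-cb.\tag{14}
$$

## V. Second moment: proof of Theorem 1

Let $\nu>1$, fix $\epsilon\in(0,1)$ and set $h=(1-\epsilon)h_a$. Constants in this section may depend on $\epsilon$. By Section IV and $h_a\le h_c$, it suffices to prove $F(h)>0$ for small $\beta$.

**Step 1: the size of $f=f(h)$.** The function $\mu$ is convex in each argument, being a supremum of positive combinations of exponentials. By continuity $\mu(h_a,0)=1$, and by (10) $\mu(-Mb,0)\le1-\beta^2$. Convexity and (14) give $\mu(h,0)\ge1+c\beta^2$.

On the other hand, (9) and the row sum bound give

$$
\mu(h,0)-\mu(h,\lambda)\le C\beta^2\sum_{n\ge1}\frac{\min(1,\lambda n)}{|h|\,n^{3/2}}\le C\beta^2\frac{\sqrt\lambda}{|h|}.
$$

So $\mu(h,\lambda)>1$ when $\lambda$ is a small multiple of $h^2$. By (7),

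$$
cb^2\le f\le M^2b^2 .
$$

**Step 2: a margin for one replica.** Put $\eta=1/(4\psi)$ and $\lambda=(1+\eta)f$. We have $\mu(h,f)\le1$ and $\mu(h,2M^2b^2)\le1-\beta^2$. Convexity and Step 1 give $\mu(h,\lambda)\le1-c\beta^2$.

Let $t=1+c\beta^2$. Since $A_{tV}\le tA_V$, criterion (7) gives

$$
\|T_{t\beta^2U}\|\le e^\lambda.\tag{15}
$$

**Step 3: two replicas.** The moment $\mathbb EY_N^2$ is a partition function of $2p$ chains. Its potential is $h(\mathcal N+\mathcal N')+\tilde V+B$, where primes refer to the second replica and

$$
\tilde V=\beta^2(U+U'),\qquad B(x,x')=\beta^2\sum_{e,e'}\Gamma_{ee'}\delta^e(x)\delta^{e'}(x').
$$

We apply (7) on $\mathbb L_{2p}$ with $Q\otimes Q$ in place of $Q$. Write $H=1-e^{-2\lambda}Q\otimes Q$ and $\tilde A=1-e^{-\tilde V}$. Three bounds are needed.

First, the tensor square of (15) and criterion (7) give $H\ge1-e^{-t\tilde V}$. Since $\tilde V\le C\beta^2$, the right side is at least $(1+(t-1)/2)\tilde A$. Hence

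$$
\|\tilde A^{1/2}H^{-1}\tilde A^{1/2}\|\le1-c\beta^2 .
$$

Second, $B$ is a sum over double contacts with coefficients at most $\beta^2$. By (2), (4) and Step 1,

$$
\|B^{1/2}H^{-1}B^{1/2}\|\le\frac{\beta^2}\pi\log\frac1\lambda+C\beta^2\le\frac1\nu+C\beta^2\le\theta,
$$

where $\theta=(1+1/\nu)/2<1$. This is where the condition $\nu>1$ is essential.

Third, the channels of $B$ involve both replicas, while each channel of $\tilde V$ involves only one. They are distinct, so Lemma 1 gives

$$
\|\tilde A^{1/2}H^{-1}B^{1/2}\|\le C\beta^2 .
$$

The operator $H^{-1/2}(\tilde A+B)H^{-1/2}$ has the same norm as the $2\times2$ block operator formed from these three operators and the adjoint of the last. Its norm is therefore at most the top eigenvalue of

$$
\begin{pmatrix}1-c\beta^2&C\beta^2\\ C\beta^2&\theta\end{pmatrix}.
$$

This eigenvalue is at most $1$ for small $\beta$, because $c\beta^2(1-\theta)\ge C^2\beta^4$. Thus $H\ge\tilde A+B\ge1-e^{-\tilde V-B}$. By (7) and Cauchy–Schwarz over the end points,

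$$
\mathbb EY_N^2\le C(N+1)^pe^{2(1+\eta)fN}.\tag{16}
$$

**Step 4: binding.** Suppose $F(h)=0$, and write $z_N=\mathbb EY_N$. The Paley–Zygmund inequality and Lemma 3 give

$$
\frac{z_N^2}{4\,\mathbb EY_N^2}\le\mathbb P(Y_N\ge z_N/2)\le CNz_N^{-1/\psi}.
$$

By (8) and (16), this forces $(2+1/\psi)f\le2(1+\eta)f$. That is impossible, since $f>0$ and $\eta=1/(4\psi)$. Hence $F(h)>0$. ∎

## VI. Coarse graining: proof of Theorem 2

The bound $h_c\le h_2$ follows from monotonicity in the number of chains. For the lower bound we use the fractional moment and coarse graining scheme of [4,5,18]. The change of measure is different: it penalizes environments in which some pair has a large partition function at its own critical point.

Let $\epsilon>0$ be a small constant, chosen at the end. The constants $C$ below do not depend on $\epsilon$, although the required smallness of $\beta$ does. Set

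$$
\ell=\Big\lceil\Big(\frac{32}{\epsilon\beta^2h_2}\Big)^2\Big\rceil,\qquad h=\ell^{-1/2}.
$$

By (5), $\beta^2\log\ell\to\pi$. We show that $\sup_N\mathbb EZ_N^{3/4}<\infty$. This implies $F(h)=0$, and hence $h_c\ge\epsilon\beta^2h_2/33$.

**Step 1: episodes.** Divide time into blocks $((k-1)\ell,k\ell]$ and put $k_0=-1$. Let $\tau_j$ be the first contact of any pair after time $(k_{j-1}+1)\ell$, and let $k_j$ be the index of its block. The $j$th *episode* is $[\tau_j,(k_j+1)\ell]$. Every contact at a positive time belongs to an episode.

Let $e_j$ be the first pair, in a fixed order, that is in contact at $\tau_j$. Let $D_j$ be its separation at the end of the episode, with $D_0=0$. Writing $\mathcal F_n$ for the history of the walks, we have for $t\ge1$

$$
\mathbf P_0\big(k_{j+1}=k_j+1+t\mid\mathcal F_{(k_j+1)\ell}\big)\le C\big(1+D_j/\sqrt\ell\big)t^{-3/2}.\tag{17}
$$

For $t\le3$ this is trivial. For $t\ge4$, the pair $e_j$ (any pair if $j=0$) must avoid contact for $\lfloor t\ell/2\rfloor$ steps. By (1), this has probability at most $C(1+D_j)/\sqrt{t\ell}$. Some pair must then make its next contact in a specified block at least $t\ell/4$ steps later. By (1), this has probability at most $C/t$ from any configuration.

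**Step 2: the penalty.** Let $Y^e_{s,s'}$ be the two-chain reunion partition function at parameter $h_2$ in the environment $(\omega_n^e)_{s<n\le s'}$. Define

$$
\mathcal A^e_s=\Big\{\max_{s<s'\le s+\ell}Y^e_{s,s'}\ge\ell^8\Big\}.
$$

Let $\varphi_k=\epsilon$ if $\mathcal A_s^e$ occurs for some $e$ and some $s$ in block $k$, and let $\varphi_k=1$ otherwise. Then $\varphi_k$ is nonincreasing in $\omega$ and depends only on blocks $k$ and $k+1$.

The two-chain free energy vanishes at $h_2$. Lemma 3 with $p=2$, $\psi=2$ and a union bound give $\mathbb P(\varphi_k=\epsilon)\le C/\ell$. So $\mathbb E\varphi_k^{-3}\le2$ for small $\beta$.

For fixed paths, tilting the disorder by the Boltzmann weight shifts $\omega_n^e$ by

$$
\beta\sum_{e'}\Gamma_{ee'}\delta^{e'}(X_n)\ge\beta\delta^e(X_n).
$$

By monotonicity, the tilted mean of $\varphi_{k_j}$ is at most $\hat\varphi_j=\min(1,\epsilon+\chi_j)$. Here $\chi_j$ is the probability that $\mathcal A^{e_j}_{\tau_j}$ fails when only the shift $\beta\delta^{e_j}(X_n)$ is applied.

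To bound $\chi_j$, let $L$ count the contacts of $e_j$ in $(\tau_j,\tau_j+\ell]$. By (1), $L<\epsilon\sqrt\ell$ has conditional probability at most $C\epsilon$. On the complementary event, undo the shift by inserting the two-chain Boltzmann weight with parameter $0$, and use $1\le e^{h_2(L-\epsilon\sqrt\ell)}$.

The average over paths is now the free-end two-chain partition function at $h_2$. Decomposing at the last contact shows that it is at most $1+\ell^9$ when $\mathcal A^{e_j}_{\tau_j}$ fails. Since $9\pi<32$,

$$
\mathbf E_0[\hat\varphi_j\mid\mathcal F_{\tau_j}]\le C\epsilon+e^{-32/\beta^2}(1+\ell^9)\le C\epsilon.\tag{18}
$$

**Step 3: one episode.** Let $w_j=\exp\sum_n(h\mathcal N+\beta^2U)(X_n)$, the sum running over episode $j$. Choose $r>1$ with $r\nu<1$, and put $r'=r/(r-1)$. Conditionally on $\mathcal F_{\tau_j}$, the following bounds hold.

- The factor $\exp(\beta^2\sum U)$ has bounded $r$th moment. This is Lemma 2, because $r\beta^2\gamma_a\kappa_a\log(2\ell)\le r\nu+o(1)$.
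- The factor $\exp(h\sum\mathcal N)$ has bounded moments of every fixed order. Indeed, $\sup_x\mathbf E_xL_s\le C\sqrt s$ and $h=\ell^{-1/2}$. On an interval of length a small multiple of $\ell$, expanding the exponential gives a convergent geometric series. A bounded number of such intervals covers the episode.
- The factor $1+D_j/\sqrt\ell$ has bounded moments of every fixed order.

Hölder's inequality with exponents $r,3r',3r',3r'$, together with (18), gives

$$
\mathbf E_0[w_j\mid\mathcal F_{\tau_j}]\le C,\qquad\mathbf E_0\big[w_j\hat\varphi_j(1+D_j/\sqrt\ell)\mid\mathcal F_{\tau_j}\big]\le C\epsilon^{1/(3r')}.\tag{19}
$$

**Step 4: summation.** Write $Z_N=\sum_{\mathbf k}Z_N(\mathbf k)$, where $\mathbf k=(k_1,\dots,k_J)$ lists the episodes begun by time $N$. The empty list contributes at most $1$.

For $J\ge1$ put $\varphi=\prod_{j<J}\varphi_{k_j}$. Its factors depend on disjoint blocks, all before time $N$. Hölder's inequality gives

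$$
\mathbb EZ_N(\mathbf k)^{3/4}\le2^{(J-1)/4}\big(\mathbb E[\varphi Z_N(\mathbf k)]\big)^{3/4}.
$$

Since $h>0$ and $U\ge0$, completing the last episode can only increase its annealed weight. Apply (19) and (17) successively, starting from that episode. With $t_j=k_j-k_{j-1}-1$ we get

$$
\mathbb E[\varphi Z_N(\mathbf k)]\le C\big(C\epsilon^{1/(3r')}\big)^{J-1}\prod_{j=1}^Jt_j^{-3/2}.
$$

The function $x^{3/4}$ is subadditive and $\sum_tt^{-9/8}<\infty$. Therefore

$$
\mathbb EZ_N^{3/4}\le1+C\sum_{J\ge1}\big(C\epsilon^{1/(4r')}\big)^{J-1},
$$

which is finite and independent of $N$ for small $\epsilon$. ∎

## VII. Conclusion

For three or more chains in $d=1$, random pair interactions produce two competing marginal effects, and the number $\nu$ decides between them. For $\nu<1$ the quenched critical point is shifted as for two chains, to within a factor of order $\beta^2$. For $\nu>1$ the shift has the opposite sign and agrees with the annealed one to leading order. The chains then have a bound phase in which no isolated pair binds, and no such phase exists in the pure model. Three chains sharing one random sequence fall in this regime, with the exact asymptotics (6).

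Two points remain open. At $\nu=1$ our bounds give only $-Ce^{-\pi/(2\beta^2)}\le h_c\le h_2$, which does not fix the sign. For $\nu>1$ and $p\ge4$, finding the prefactor reduces to the pure problem $\mu(h_a,0)=1$, which we have not solved.
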